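# Unconditional well-posedness in $L^2$ for logarithmic Schrödinger equations with Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the logarithmic Schrödinger equation with conservative nonlinear Marcus noise is globally well posed in $L^2$, in every dimension, with uniqueness among all weak $L^2$ solutions. The driving Lévy process is arbitrary, and the noise coefficient may itself be logarithmic. The flow is Lipschitz in $L^2$ and preserves $H^s$, $0<s\le1$, and the energy space. The uniqueness statement is new even without noise, where it answers a question open since the 1980 work of Cazenave and Haraux.

## 1. Known results and what is new

Zhu and Zhai [ZZ] study, on $\mathbb R^d$, the Marcus equation
$$du=i(\Delta u+\lambda u\log|u|^2)\,dt-i\sum_{k=1}^m\tilde g_k(|u|^2)\,u\diamond dL_k. \tag{1.1}$$
They assume that $L$ is a compensated pure-jump Lévy process with jumps of size at most 1. They also assume that $\tilde g_k\in C^2$ and that $\tilde g_k(\rho)$, $(1+\rho)\tilde g_k'(\rho)$ and $(1+\rho^{3/2})\tilde g_k''(\rho)$ are bounded. Let $W=\{f\in H^1:|f|^2\log|f|^2\in L^1\}$ be the energy space. For $u_0\in L^p(\Omega;W)$, $p\ge2$, they obtain a unique solution in $L^p(\Omega;L^\infty(0,T;W))$. It is càdlàg in $L^2$ and conserves mass.

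For Wiener noise, Barbu, Röckner and Zhang [BRZ] treat linear noise with data in $W$. Cui and Sun [CS] treat additive and nonlinear noise with data in weighted $H^1$.

More is known for the deterministic equation
$$i\partial_tu+\Delta u+\lambda u\log|u|^2=0,\qquad\lambda\in\mathbb R. \tag{1.2}$$
Cazenave and Haraux [CH] proved uniqueness of $H^1$ solutions. Hayashi and Ozawa [HO] constructed solutions in $H^1$ and in $W$ for both signs of $\lambda$. Carles, Hayashi and Ozawa [CHO] extended the flow to $L^2$ by density and propagated $H^s$ regularity, $0<s<1$.

To my knowledge, the best uniqueness theorem is that of Hayashi [H]. It gives uniqueness in $L^\infty_tH^s$ for $s>0$ on $\mathbb R^d$ and $\mathbb T^d$, and for $s=0$ on $\mathbb T^1$. Uniqueness in $L^\infty_tL^2(\mathbb R^d)$ is recorded in [H, Remark 2.7] as open since [CH]. Conservation of energy for data in $W$ and $\lambda<0$ is recorded as unproved in [Be].

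This paper proves the following.

1. Equation (1.1) is globally well posed for **all $L^2$ data**, with no moment assumption, and uniqueness holds among **all weak $L^2$ solutions**. In particular, the endpoint $s=0$ for (1.2) is settled on $\mathbb R^d$ and $\mathbb T^d$ for every $d$.
2. The process $L$ may be **any Lévy process**. The functions $\tilde g_k$ need only be locally Lipschitz on $(0,\infty)$ with $\rho\tilde g_k'(\rho)$ bounded, so $\tilde g_k=\log$ is allowed. Space-dependent, infinite-dimensional noise and arbitrary domains are also covered.
3. Solutions depend Lipschitz continuously on the data in $L^2$. Data in $H^s$, $0<s\le1$, or in $W$ give paths that are càdlàg **in the same space**, with moment bounds linear in the moments of the data.
4. The energy of (1.2) is conserved in $W$ for both signs of $\lambda$.

Additive and non-conservative noises are not treated.

The method is Kruzhkov's doubling of variables [K], with a mollification in the spirit of DiPerna and Lions [DL]. Although $|u|^2\log|u|$ need not be integrable, the equation for $u(x)\overline{v(y)}$ contains only the difference $\log|u(x)|-\log|v(y)|$, and the resulting term is quadratically bounded. I also use the Cazenave–Haraux inequality [CH] and its application to differences [CHO], an entropy estimate as in [BRZ, ZZ], and spatial weights as in [CG, CS].

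## 2. Setting and main results

**Spaces.** Let $\mathbb X$ be $\mathbb R^d$ or $\mathbb T^d$, with distance $|x-y|$. Let $D\subset\mathbb X$ be a nonempty open set; the main case is $D=\mathbb R^d$. Write $\|\cdot\|$ and $\langle f,g\rangle=\int f\bar g$ for the norm and inner product of $L^2=L^2(D;\mathbb C)$. Let $A=-\Delta$ be the Dirichlet Laplacian, and set
$$\mathcal H^s=\operatorname{Dom}(A^{s/2}),\qquad\|f\|_s=\|(1+A)^{s/2}f\|.$$
Thus $\mathcal H^1=H^1_0(D)$, and $\mathcal H^s=H^s(\mathbb X)$ when $D=\mathbb X$.

As in [C, ZZ], let $V$ be the Orlicz space of the convex function $\Lambda$ equal to $-r^2\log r^2$ for $r\le e^{-3}$ and to $3r^2+4e^{-3}r-e^{-6}$ for $r\ge e^{-3}$. Its norm is $\|f\|_V=\inf\{k>0:\int\Lambda(|f|/k)\le1\}$. The energy space is $W=\mathcal H^1\cap V$, with $\|f\|_W=\|f\|_1+\|f\|_V$.

**Noise.** Fix a filtered probability space satisfying the usual conditions. Relative to its filtration, let $\beta=(\beta_k)_{k\ge1}$ be independent Brownian motions, and let $N$ be a Poisson random measure on $(0,\infty)\times Z$ with intensity $dt\,\nu(dz)$. Here $Z$ is a standard Borel space, and a Borel function $\kappa:Z\to(0,\infty)$ satisfies $\int(1\wedge\kappa^2)\,d\nu<\infty$. Put
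$$Z_0=\{\kappa\le1\},\qquad\bar N=N-1_{Z_0}\,dt\,\nu(dz).$$
Atoms of $N$ outside $Z_0$ are called large jumps. There are finitely many in each bounded time interval.

**Coefficients.** Let $\theta=(b,\sigma,\gamma)$ consist of Borel functions $b(x,r)\in\mathbb R$, $\sigma(x,r)\in\ell^2(\mathbb R)$ and $\gamma(x,r,z)\in\mathbb R$, for $x\in D$ and $r>0$. Our only hypothesis is the following.

> **(H)** There is $K$ such that each of $h=b$, $h=\sigma$ and $h=\gamma(\cdot,\cdot,z)/\kappa(z)$, $z\in Z$, satisfies
> $$|h(x,1)|\le K,\qquad|h(x,r)-h(y,r')|\le K\big(|x-y|+|\log r-\log r'|\big).$$

Write $\theta[u](x)=\theta(x,|u(x)|)$ and
$$\Psi(b,\sigma,\gamma)=ib-\tfrac12|\sigma|^2+\int_{Z_0}(e^{i\gamma}-1-i\gamma)\,d\nu .$$
In Itô form, the Stratonovich–Marcus equation is
$$du=i\Delta u\,dt+u_-\Psi(\theta[u_-])\,dt+iu_-\sigma[u_-]\cdot d\beta+\int_Zu_-\big(e^{i\gamma[u_-]}-1\big)\bar N(dt,dz), \tag{2.1}$$
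where the nonlinear terms are $0$ wherever $u_-=0$.

Every Lévy process in $\mathbb R^m$ has the form $L_t=at+\Sigma\beta_t+\int_0^t\!\int z\,\bar N$, with $\kappa(z)=|z|$. The Marcus map of (1.1) is $w\mapsto we^{-iz\cdot\tilde g(|w|^2)}$. Hence (1.1) is (2.1) with
$$b=2\lambda\log r-a\cdot\tilde g(r^2),\qquad\sigma=-\Sigma^{\mathsf T}\tilde g(r^2),\qquad\gamma=-z\cdot\tilde g(r^2),$$
and (H) holds when $\rho\tilde g'(\rho)$ is bounded.

**Solutions.** The functions
$$F^0=w\Psi(\theta(x,|w|)),\qquad F^1=iw\sigma(x,|w|),\qquad F^2=w(e^{i\gamma(x,|w|,\cdot)}-1)$$
take values in $\mathbb C$, $\ell^2$ and $L^2(Z_0,\nu)$ respectively. By (H) they are continuous in $w\in\mathbb C$, and
$$|F^k(x,w)|\le C|w|(1+\log^2|w|)\le C(|w|^{2/3}+|w|^{4/3}). \tag{2.2}$$
Let $\mathcal T=\operatorname{Dom}(A)\cap L^{3/2}\cap L^3$. Hölder's inequality gives $\int|F^k(x,f)||\varphi|\le C(1+\|f\|^2)\|\varphi\|_{\mathcal T}$.

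**Definition.** A *solution* is an adapted $L^2$-valued process $u$ with weakly càdlàg paths such that, for each $\varphi\in\mathcal T$, the integrated form of (2.1) paired with $\varphi$ holds almost surely for all $t$. Here $u_-$ is the weak left limit, and $\langle\Delta u,\varphi\rangle$ means $\langle u,\Delta\varphi\rangle$.

Such paths are locally bounded in $L^2$ by the Banach–Steinhaus theorem. If $D=\mathbb X$, it suffices to test with $C_c^\infty$, which is dense in $\mathcal T$. If $u$ is a solution and $\Gamma\in\mathcal F_0$, then $1_\Gamma u$ is a solution.

For $M\in[1,\infty]$, let $T_M$ be the time of the first atom of $N$ with $\kappa>M$, and put
$$J=J_{T,M}=[0,T]\cap[0,T_M).$$
Almost surely, $J=[0,T]$ for all large $M$. Call $(p,M)$ *admissible* if $0<p<\infty$ and $\int_{1<\kappa\le M}\kappa^p\,d\nu<\infty$. This is automatic for $M<\infty$. If the large jumps have a $p$-th moment, one can take $M=\infty$ and $J=[0,T]$.

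**Theorem 1.** *Assume (H), and let $u_0$ be any $\mathcal F_0$-measurable $L^2$-valued random variable. Let $T<\infty$ and let $(p,M)$ be admissible. The constants below depend only on $d,K,\nu,\kappa,p,M,T$, and on $s$ in (c).*

*(a) Equation (2.1) has a global solution with $u(0)=u_0$, unique up to indistinguishability. Almost surely, it is càdlàg in $L^2$ and $\|u(t)\|=\|u_0\|$ for all $t$.*

*(b) Any two solutions, even if defined only on $[0,T]$, satisfy*
$$\mathbb E\sup_{t\in J}\|u(t)-v(t)\|^p\le C\,\mathbb E\|u(0)-v(0)\|^p.$$

*(c) If $0<s\le1$ and $u_0\in\mathcal H^s$ a.s., then $u$ is a.s. càdlàg in $\mathcal H^s$, and $\mathbb E\sup_{J}\|u\|_s^p\le C\,\mathbb E\|u_0\|_s^p$.*

*(d) If $u_0\in W$ a.s., then $u$ is a.s. càdlàg in $W$, and $\mathbb E\sup_{J}\|u\|_W^p\le C\,\mathbb E\|u_0\|_W^p$.*

Taking $D=\mathbb R^d$, $Z=Z_0$ and $M=\infty$ recovers the main theorem of [ZZ]. Their formulation in $W'$ follows because their noise terms are $L^2$-valued, $C_c^\infty$ is dense in $W$, and $f\mapsto\Delta f+\lambda f\log|f|^2$ is continuous from $W$ to $W'$ [C, Lemma 2.6].

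**Theorem 2.** *Let $u,v\in L^\infty(0,T;L^2(\mathbb X))$ solve (1.2) in the sense of distributions.*

*(a) After modification on a null set of times, $u,v\in C([0,T];L^2)$, their masses are conserved, and*
$$\|u(t)-v(t)\|\le e^{2|\lambda|t}\|u(0)-v(0)\|.$$

*(b) If $u(0)\in W$, then $\|\nabla u(t)\|^2-\lambda\int|u(t)|^2\log|u(t)|^2$ is constant.*

Section 3 proves Theorem 2(a), which shows the idea in its simplest form. Sections 4–7 prove the assertions of Theorem 1 for an arbitrary given solution. Existence is proved in Section 8, and Theorem 2(b) in Section 9.

## 3. Doubling of variables without noise

For nonzero $w,w'\in\mathbb C$ and $\zeta=w\overline{w'}$,
$$|\zeta|^{1/2}\,\Big|\log\frac{|w|}{|w'|}\Big|\le|w-w'|,\qquad|\operatorname{Im}\zeta|\le|\zeta|^{1/2}|w-w'|. \tag{3.1}$$
The first inequality follows from $|2\alpha|\le|e^\alpha-e^{-\alpha}|$ with $e^{2\alpha}=|w|/|w'|$. The second follows from $|\operatorname{Im}\zeta|\le\min(|w|,|w'|)\,|w-w'|$. Their product is the Cazenave–Haraux inequality.

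Let $P_\tau=e^{-\tau A}$, $0<\tau\le1$. It has a continuous, symmetric, nonnegative kernel $p_\tau(x,y)$, which satisfies the semigroup identity and is dominated by the heat kernel of $\mathbb X$ (see [G]). For $\xi\in D$, put
$$\varphi_\xi=p_{\tau/2}(\xi,\cdot),\qquad f_\tau=P_{\tau/2}f.$$
Then
$$\int p_\tau(x,y)\,dy\le1,\quad\int p_\tau(x,y)|x-y|^2dy\le2d\tau,\quad\int\varphi_\xi(x)\varphi_\xi(y)\,d\xi=p_\tau(x,y). \tag{3.2}$$
Since $\varphi_\xi=P_{\tau/4}\,p_{\tau/4}(\xi,\cdot)$, the family $(\varphi_\xi)$ is bounded in $\mathcal T$ for fixed $\tau$. Moreover $\langle f,\varphi_\xi\rangle=f_\tau(\xi)$ and $\langle f,\Delta\varphi_\xi\rangle=\Delta f_\tau(\xi)$.

**Proof of Theorem 2(a).** For $\varphi\in C_c^\infty$, the equation and (2.2) show that $t\mapsto\langle u(t),\varphi\rangle$ has a Lipschitz representative. We may therefore take $u$ and $v$ weakly continuous in $L^2$, and by density we may test with $\varphi_\xi$.

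Set $B(w,w')=w\overline{w'}\log(|w|/|w'|)$, with $B=0$ if $ww'=0$. By (3.1), $B$ is continuous on $\mathbb C^2$, and
$$|B(w,w')|\le|w|^2+|w'|^2,\qquad|\operatorname{Im}B(w,w')|\le|w-w'|^2. \tag{3.3}$$
For fixed $\xi$, the product rule gives
$$\partial_t(u_\tau\overline{v_\tau})(\xi)=i(\Delta u_\tau\,\overline{v_\tau}-u_\tau\Delta\overline{v_\tau})(\xi)+2i\lambda\iint\varphi_\xi(x)\varphi_\xi(y)B(u(x),v(y))\,dx\,dy.$$
By (3.2) and (3.3), both terms on the right are integrable in $(t,\xi)$. The first has zero integral in $\xi$, since $\Delta$ is self-adjoint. Therefore
$$\langle P_\tau u,v\rangle\Big|_0^t=2i\lambda\int_0^t\!\iint p_\tau(x,y)B(u(x),v(y))\,dx\,dy\,dt'.$$

Since $B$ is continuous and quadratically bounded, $(f,g)\mapsto\int B(f,g)$ is continuous on $L^2\times L^2$. So for $f,g\in L^2$, the function $h\mapsto\int B(f(y+h),g(y))\,dy$ is continuous and bounded by $\|f\|^2+\|g\|^2$. Letting $\tau\to0$ gives
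$$\langle u,v\rangle\Big|_0^t=2i\lambda\int_0^t\!\int B(u,v)\,dx\,dt'.$$
As $B(w,w)=0$, the choice $v=u$ gives conservation of mass, and hence strong continuity. It follows that
$$\|u-v\|^2\Big|_0^t=4\lambda\int_0^t\!\int\operatorname{Im}B(u,v)\,dx\,dt'. \tag{3.4}$$
Now (3.3) and Gronwall's lemma finish the proof. ∎

## 4. A stochastic Gronwall lemma

We use scalar processes of the form
$$X_t=X_0+\int_0^ta\,dt'+\int_0^tc\cdot d\beta+\int_0^t\!\int_Zj\,\bar N(dt',dz), \tag{4.1}$$
with predictable coefficients $(a,c,j)$. Let $Q\ge0$ be predictable, with locally bounded paths. We write $dX\prec Q$ if $X$ is real and has such a representation with
$$|a|\le Q,\qquad|c|\le Q,\qquad|j|\le(\kappa+\kappa^2)Q.$$
This relation is compatible with sums, with multiplication by nonnegative constants or by $1_\Gamma$ for $\Gamma\in\mathcal F_0$, and with stopping. We need the following convergence fact.

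> **(F)** Suppose $dX^n\prec Q^n$ and that, almost surely, $Q^n\to0$ pointwise and boundedly on $[0,T]$. Then $\sup_{[0,T]}|X^n-X^n_0|\to0$ in probability.

Indeed, $\int_0^T(Q^n)^2dt\to0$ almost surely. This handles the drift and, by Lenglart's inequality, the martingale terms. The large jumps form a finite sum.

**Lemma 3.** *If $Y\ge0$, $dY\prec C_0Y_-$, and $(p,M)$ is admissible, then*
$$\mathbb E\sup_JY^{p/2}\le C\,\mathbb EY_0^{p/2},\qquad C=C(C_0,\nu,\kappa,p,M,T).$$

*Proof.* Assume that the right side is finite. Replacing $Y$ by $Y+\varepsilon$, and letting $\varepsilon\to0$ at the end, we may assume $Y\ge\varepsilon$. The predictable set $\{Y_-+j<\varepsilon\}$ contains no atom of $N$, so it is null for $d\mathbb P\,dt\,d\nu$. Hence $y=j/Y_-$ satisfies $y>-1$ almost everywhere, and $|y|\le C_0(\kappa+\kappa^2)$.

Put $q=p/2$ and $X=Y^q$. On $Z_0$ we have
$$|(1+y)^q-1|\le C\kappa,\qquad|(1+y)^q-1-qy|\le C\kappa^2.$$
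Off $Z_0$ we have $|(1+y)^q-1|\le C\kappa^p$. Itô's formula gives
$$dX=X_-\Big(\tilde a\,dt+\tilde c\cdot d\beta+\int_Z\big((1+y)^q-1\big)\bar N(dt,dz)\Big),\qquad|\tilde a|+|\tilde c|\le C.$$

Let $S=T_M\wedge\inf\{t:X_t>k\}$ and $X_t^*=\sup\{X_{t'}:t'\le t\wedge S,\ t'<T_M\}$. No atom with $\kappa>M$ occurs before $T_M$. Estimate the jumps with $1<\kappa\le M$ through their compensator. For the martingale terms $\mathcal M$, use $\mathbb E\sup|\mathcal M|\le3\,\mathbb E\langle\mathcal M\rangle^{1/2}$. This gives
$$\mathbb EX_t^*\le\mathbb EX_0+C\,\mathbb E\int_0^{t\wedge S}X_-\,dt'+C\,\mathbb E\Big(\int_0^{t\wedge S}X_-^2\,dt'\Big)^{1/2}.$$
On $(0,S]$ we have $X_-\le\min(k,X^*)$. So $\mathbb EX^*_t$ is finite, and Young's inequality gives
$$\mathbb EX_t^*\le\mathbb EX_0+\tfrac12\mathbb EX_t^*+C\int_0^t\mathbb EX_{t'}^*\,dt'.$$
Apply Gronwall's lemma and let $k\to\infty$. ∎

## 5. The stochastic doubling estimate

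For $f,g\in L^2$, define
$$\mathcal Y_\tau(f,g)=(1+\tau)(\|f\|^2+\|g\|^2)-2\operatorname{Re}\langle P_\tau f,g\rangle.$$
Then $0\le\mathcal Y_\tau(f,g)\le3(\|f\|^2+\|g\|^2)$, and $\mathcal Y_\tau(f,g)\to\|f-g\|^2$ as $\tau\to0$. By (3.2),
$$\iint p_\tau(x,y)\Big(|f(x)-g(y)|^2+|x-y|^2|f(x)||g(y)|\Big)dx\,dy\le C\,\mathcal Y_\tau(f,g). \tag{5.1}$$

The existence proof compares different coefficients, so we allow for that here. Let $\theta,\theta'$ satisfy (H). Suppose that a Borel function $\chi:[0,\infty)\to[0,1]$ satisfies
$$|h(x,r)-h'(x,r)|\le K\chi(r)\qquad\text{for }h=b,\ \sigma,\ \gamma/\kappa .$$
When $\theta=\theta'$ we take $\chi=0$.

**Proposition 4.** *Let $u,v$ be solutions with coefficients $\theta,\theta'$, and let $\phi:D\to[-1,1]$ be Borel. Set*
$$X_t=\operatorname{Re}\langle\phi u_\tau(t),v_\tau(t)\rangle-\int_0^t\operatorname{Re}\Big[i\langle\phi\Delta u_\tau,v_\tau\rangle-i\langle\phi u_\tau,\Delta v_\tau\rangle\Big]dt'.$$
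*Then, with $C$ depending only on $d$, $K$ and $\int_{Z_0}\kappa^2d\nu$,*
$$dX\prec C\big(\mathcal Y_\tau(u_-,v_-)+\|\chi(|v_-|)v_-\|^2\big).$$

*Proof. Step 1: the product rule at fixed $\xi$.* Suppose complex processes $U,U'$ have the form (4.1), with coefficients $(a,c,j)$ and $(a',c',j')$. By Itô's product rule, $U\overline{U'}$ has coefficients
$$a\overline{U'_-}+U_-\overline{a'}+c\cdot\overline{c'}+\int_{Z_0}j\overline{j'}\,d\nu,\qquad c\overline{U'_-}+U_-\overline{c'},\qquad(U_-+j)\overline{(U'_-+j')}-U_-\overline{U'_-}.$$
Apply this to $U=\langle u,\varphi_\xi\rangle$ and $U'=\langle v,\varphi_\xi\rangle$. Write each product of two integrals as a double integral, which converges absolutely by (2.2). Put
$$w=u_-(x),\quad w'=v_-(y),\quad\zeta=w\overline{w'},\quad(\hat b,\hat\sigma,\hat\gamma)=\theta(x,|w|)-\theta'(y,|w'|).$$
All integrands vanish where $\zeta=0$. Direct expansion gives the identity
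$$\Psi(b,\sigma,\gamma)+\overline{\Psi(b',\sigma',\gamma')}+\sigma\cdot\sigma'+\int_{Z_0}(e^{i\gamma}-1)(e^{-i\gamma'}-1)\,d\nu=\Psi(b-b',\sigma-\sigma',\gamma-\gamma').$$
Consequently the process
$$X^\xi_t=\operatorname{Re}\Big[(u_\tau\overline{v_\tau})(t,\xi)-i\int_0^t(\Delta u_\tau\,\overline{v_\tau}-u_\tau\Delta\overline{v_\tau})(t',\xi)\,dt'\Big]$$
has the form (4.1). Its three coefficients are the integrals against $\varphi_\xi(x)\varphi_\xi(y)\,dx\,dy$ of
$$\operatorname{Re}\big[\zeta\Psi(\hat b,\hat\sigma,\hat\gamma)\big],\qquad\operatorname{Re}[i\zeta\hat\sigma],\qquad\operatorname{Re}\big[\zeta(e^{i\hat\gamma}-1)\big]. \tag{5.2}$$
Only differences of the coefficients remain.

*Step 2: pointwise bounds.* Let
$$\ell=|x-y|+\Big|\log\frac{|w|}{|w'|}\Big|+\chi(|w'|),\qquad\mathcal E=|w-w'|^2+|x-y|^2|\zeta|+\chi(|w'|)^2|w'|^2.$$
Then $|\hat b|,|\hat\sigma|\le K\ell$ and $|\hat\gamma|\le K\kappa\ell$. Since $\chi\le1$, we have $|\zeta|\chi^2\le|w-w'|^2+2\chi^2|w'|^2$. So (3.1) gives
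$$|\zeta|\ell^2\le C\mathcal E,\qquad|\operatorname{Im}\zeta|\,\ell\le|w-w'|\,|\zeta|^{1/2}\ell\le C\mathcal E.$$
For real $\alpha$ we have $\operatorname{Re}(i\alpha\zeta)=-\alpha\operatorname{Im}\zeta$ and $|e^{i\alpha}-1-i\alpha|\le\alpha^2/2$. Thus the terms of (5.2) that are linear in $(\hat b,\hat\sigma,\hat\gamma)$ are controlled by $|\operatorname{Im}\zeta|\ell$, and the remainders by $|\zeta|\ell^2$. The three expressions in (5.2) are therefore bounded by $C\mathcal E$, $C\mathcal E$ and $C(\kappa+\kappa^2)\mathcal E$. Hence
$$dX^\xi\prec CQ^\xi,\qquad Q^\xi=\iint\varphi_\xi(x)\varphi_\xi(y)\,\mathcal E\,dx\,dy.$$
By (3.2) and (5.1),
$$\int_DQ^\xi\,d\xi\le C\,\mathcal Y_\tau(u_-,v_-)+\|\chi(|v_-|)v_-\|^2. \tag{5.3}$$

*Step 3: integration in $\xi$.* Let $D'\subset D$ be bounded and open. The Gaussian bound on the kernel gives $\sup_\xi Q^\xi\le C_\tau(\|u_-\|^2+\|v_-\|^2)$. So the $Q^\xi$ are uniformly bounded up to the first time $\|u\|+\|v\|$ exceeds a given level. These stopping times tend to infinity with the level.

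Itô integration against $\beta$, or against $\bar N$ on $Z_0$, is a bounded linear map between $L^2$ spaces. After stopping, it therefore commutes with integration in $\xi$ over $D'$. The remaining integrals are pathwise. Thus $\int_{D'}\phi X^\xi d\xi$ has the form (4.1), with coefficients obtained by integrating those of $X^\xi$ against $\phi$. This holds first for fixed $t$. It then holds for all $t$, because $\int_{D'}\phi X^\xi d\xi$ is càdlàg by bounded convergence.

Now let $D'\uparrow D$. For every $t$ we have $\int_{D'}\phi X_t^\xi d\xi\to X_t$. The coefficients converge, with error controlled by $C\int_{D\setminus D'}Q^\xi d\xi$. So (F) and (5.3) give the result. ∎

## 6. Mass, uniqueness and Sobolev regularity

**Mass and strong path regularity.** Let $u$ be any solution. Apply Proposition 4 with $v=u$ and $\phi=1$. The Laplacian terms cancel, so
$$d\|u_\tau\|^2\prec C\,\mathcal Y_\tau(u_-,u_-).$$
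The right side tends to $0$ pointwise and boundedly as $\tau\to0$. By (F), almost surely $\|u(t)\|=\|u_0\|$ for all $t$.

Next, test (2.1) against a countable subset of $\mathcal T$ that is dense in $L^2$. Almost surely, at every time either $u(t)=u(t-)$, or $u(t)=e^{i\gamma[u(t-)](z)}u(t-)$ for an atom $(t,z)$ of $N$. In both cases $\|u(t-)\|=\|u_0\|$. Weak convergence together with convergence of norms is strong convergence, so $u$ is càdlàg in $L^2$.

For two solutions as in Proposition 4, the choice $\phi=1$ and conservation of mass now yield
$$d\,\mathcal Y_\tau(u,v)\prec C\big(\mathcal Y_\tau(u,v)_-+\|\chi(|v_-|)v_-\|^2\big), \tag{6.1}$$
with $C$ independent of $\tau$.

**Proof of (b) and of uniqueness.** Take $\chi=0$ and $\Gamma=\{\|u(0)\|+\|v(0)\|\le k\}$. Apply Lemma 3 to $1_\Gamma\mathcal Y_\tau(u,v)$. Let $\tau\to0$, using Fatou's lemma on the left and dominated convergence on the right. Then let $k\to\infty$. This proves (b). Uniqueness follows by letting $M\to\infty$ through finite values.

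**Proof of (c).** We have $\mathcal Y_\tau(f,f)=2\langle\omega_\tau(A)f,f\rangle$, where
$$\omega_\tau(\mu)=1+\tau-e^{-\tau\mu}\asymp\min\{1,\tau(1+\mu)\},\qquad\mu\ge0.$$
Define
$$\psi_n=2^n\omega_{2^{-n}}\quad\text{if }s=1,\qquad\psi_n=\sum_{k=0}^n2^{ks}\omega_{2^{-k}}\quad\text{if }0<s<1.$$
In both cases each $\psi_n$ is bounded, and $\psi_n\uparrow\psi$ with $\psi(\mu)\asymp(1+\mu)^s$.

By (6.1), the process $Y^n=\langle\psi_n(A)u,u\rangle$ satisfies $dY^n\prec CY^n_-$, with $C$ independent of $n$. Also $Y^n\uparrow Y\asymp\|u\|_s^2$. Lemma 3 and monotone convergence give the moment bound in (c). Applying that bound to $1_{\{\|u_0\|_s\le k\}}u$ with finite $M$ shows that $Y$ is almost surely locally bounded.

For the path regularity, we first show that $Y^n\to Y$ uniformly on $[0,T]$, almost surely. Let $(a^n,c^n,j^n)$ be the coefficients of $Y^n$, and let $S=T\wedge\inf\{t:Y_t>k\}$.

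The contribution of the large jumps to $Y^n_t$ is a finite sum $\sum_{t_i\le t}(Y^n_{t_i}-Y^n_{t_i-})$. The numbers $Y_0^n$, $Y^n_{t_i}$ and $Y^n_{t_i-}$ are increasing and bounded in $n$. So the initial value and this sum converge, uniformly in $t\le T$.

The triples $1_{(0,S]}(a^n,c^n,j^n1_{Z_0})$ are bounded in the Hilbert space of square-integrable predictable integrands. By Mazur's lemma, suitable finite convex combinations of their tails converge strongly. By Doob's inequality, a subsequence of the corresponding combinations
$$\hat Y^n\in\operatorname{conv}(Y^n,Y^{n+1},\dots)$$
converges almost surely, uniformly on $[0,S]$. The limit must be $Y$. For each $n$ we have $\hat Y^n\le Y^{n'}\le Y$ for all large $n'$, so $Y^n\to Y$ uniformly on $[0,S]$ as well. Finally, $S=T$ for large $k$.

Since $\psi_n$ is bounded and $\psi(\mu)\to\infty$, there is $\mu_n$ with $\psi\le2(\psi-\psi_n)$ on $(\mu_n,\infty)$. Hence
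$$\sup_{[0,T]}\|1_{(\mu_n,\infty)}(A)u\|_s^2\le C\sup_{[0,T]}(Y-Y^n)\to0.$$
So $u$ is the uniform limit in $\mathcal H^s$ of the paths $1_{[0,\mu_n]}(A)u$, which are càdlàg in $\mathcal H^s$. This proves (c).

## 7. The energy space

Let $u$ be a solution with $u_0\in\mathcal H^1$, extended by zero to $\mathbb X$. Put
$$\rho=|u|^2,\qquad\mathbf m=2\operatorname{Im}(\bar u\nabla u),\qquad\mathfrak q=1_{\{\rho>0\}}\frac{\nabla\rho\cdot\mathbf m}{\rho}.$$
Then $|\nabla\rho|,|\mathbf m|\le2|u||\nabla u|$ and $|\mathfrak q|\le4|\nabla u|^2$.

**Local conservation of mass.** Apply Proposition 4 with $v=u$ and with a bounded real Lipschitz function $\phi$, rescaled if necessary. Since $\phi u_\tau\in H^1_0(D)$, the integrand in the definition of $X$ equals $2\int\nabla\phi\cdot\operatorname{Im}(\overline{u_\tau}\nabla u_\tau)$. Let $\tau\to0$, using (c) and (F). Almost surely, for all $t$,
$$\int\phi\rho(t)=\int\phi\rho(0)+\int_0^t\!\int\nabla\phi\cdot\mathbf m. \tag{7.1}$$
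By separability, one null set serves for all $\phi\in C^1_c(\mathbb X)$. There is no noise in (7.1), and the rest of this section is pathwise.

For $\phi=(|x|\wedge R)^2$, (7.1) gives $\frac d{dt}\int\phi\rho\le4(\int\phi\rho)^{1/2}\|\nabla u\|$. Letting $R\to\infty$, we get
$$\big\||x|u(t)\big\|\le\big\||x|u_0\big\|+2\int_0^t\|\nabla u\|\,dt'. \tag{7.2}$$

**An entropy identity.** For $\varepsilon>0$, let $G_\varepsilon(r)=r\log(1+\varepsilon/r)$, with $G_\varepsilon(0)=0$. This function is increasing and concave, and $rG_\varepsilon''(r)=-\varepsilon^2/(r+\varepsilon)^2$. With absolute constants,
$$\Lambda(r/k)\asymp k^{-2}\big(r^2+G_{k^2}(r^2)\big). \tag{7.3}$$
We claim that, if $u_0\in W$, then
$$\int G_\varepsilon(\rho(t))=\int G_\varepsilon(\rho(0))-\int_0^t\!\int\frac{\varepsilon^2}{(\rho+\varepsilon)^2}\,\mathfrak q. \tag{7.4}$$

Take $0<\varepsilon'<\varepsilon$ and $G=G_\varepsilon-G_{\varepsilon'}$. This function is smooth on $[0,\infty)$ and vanishes at $0$, and $G'$, $G''$ and $rG''$ are bounded. Let a superscript $\delta$ denote convolution with a standard nonnegative mollifier. By (7.1), $\partial_t\rho^\delta=-\operatorname{div}\mathbf m^\delta$, so
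$$\int G(\rho^\delta)\Big|_0^t=\int_0^t\!\int G''(\rho^\delta)\,\nabla\rho^\delta\cdot\mathbf m^\delta.$$
By Cauchy–Schwarz, $|\nabla\rho^\delta||\mathbf m^\delta|\le4\rho^\delta(|\nabla u|^2)^\delta$. The integrand is therefore dominated by $C(|\nabla u|^2)^\delta$, which converges in $L^1_{t,x}$. So we may let $\delta\to0$. Then let $\varepsilon'\downarrow0$, using monotone convergence for $\int G(\rho)$ and dominated convergence on the right. This proves (7.4).

**Proof of (d).** Let $k=\|u_0\|_V+\|\nabla u\|_{L^2(0,T;L^2)}$, which we may assume positive. Conservation of mass, (7.3), and (7.4) with $\varepsilon=k^2$ give $\int\Lambda(|u(t)|/k)\le C$ for $t\le T$. By convexity of $\Lambda$,
$$\sup_{[0,T]}\|u\|_V\le C\big(\|u_0\|_V+\|\nabla u\|_{L^2(0,T;L^2)}\big),$$
with an absolute constant. This holds for every $T$, so
$$\sup_J\|u\|_V\le C\big(\|u_0\|_V+\sqrt T\sup_J\|u\|_1\big).$$
Together with (c), this gives the moment bound in (d).

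Since $\mathfrak q=0$ where $\rho=0$, (7.4) and dominated convergence show that
$$g(\varepsilon):=\sup_{[0,T]}\int G_\varepsilon(\rho)\to0\qquad\text{as }\varepsilon\to0.$$
Let $f=u(t)-u(t')$ with $t,t'\le T$, and let $k>0$ and $\varepsilon\le k^2$ be arbitrary. The function $G_\varepsilon$ is increasing and subadditive, and $G_{k^2}(r)\le G_\varepsilon(r)+r\log(k^2/\varepsilon)$. Hence
$$\int\Lambda(|f|/k)\le Ck^{-2}\Big(4g(\varepsilon)+\big(1+\log(k^2/\varepsilon)\big)\|f\|^2\Big).$$
Given $k$, choose $\varepsilon$ small. Then $\|f\|_V\le k$ whenever $\|f\|$ is small enough. So the $L^2$-càdlàg path $u$ is càdlàg in $V$, and by (c) in $W$. This proves (d).

## 8. Existence

**Truncation.** Let $\theta^n(x,r)=\theta\big(x,(r\vee e^{-n})\wedge e^n\big)$. These coefficients satisfy (H) with the same $K$. The corresponding functions $F^k_n(x,\cdot)$ vanish at $0$ and are globally Lipschitz, uniformly in $x$.

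After conjugation by the unitary group $e^{it\Delta}$, the truncated equation without large jumps is a stochastic differential equation in $L^2$ with globally Lipschitz coefficients. It has a global adapted càdlàg solution by the usual Picard iteration (see [PZ, Chapter 9]). The large jumps are then inserted one at a time. This gives a solution $u^n$ with coefficients $\theta^n$. Sections 5–7 apply to it, with constants independent of $n$.

**Passage to limits.** Suppose that solutions $u^n$, with coefficients $\theta^n$, converge almost surely to $u$ in $L^2$, locally uniformly in time. We check that $u$ solves (2.1).

If $w_n\to w$ in $\mathbb C$, then $F^k_n(x,w_n)\to F^k(x,w)$. For $w=0$ this follows from (2.2), which is uniform in $n$. If $f_n\to f$ in $L^2$, then (2.2) and dominated convergence along subsequences give
$$\int F^k_n(x,f_n)\bar\varphi\to\int F^k(x,f)\bar\varphi\qquad(\varphi\in\mathcal T).$$
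So the tested drift, Brownian and small-jump integrands converge almost surely in $L^2(0,T)$, and their integrals converge uniformly in probability. The finitely many large jumps converge too. The same argument applies to a sequence of solutions with fixed coefficients $\theta$.

**Smooth data.** Suppose that $u_0$ takes finitely many values, all in $C_c^\infty(D)$. Fix $T,M<\infty$; constants may now depend on $u_0$. Set
$$S_n=T\wedge\inf\{t:\|u^{n+1}(t)\|_1>n\}.$$
By (c), $\mathbb P(\sup_J\|u^{n+1}\|_1>n)\le Cn^{-2}$. So almost surely $J\subset[0,S_n]$ for all large $n$.

For the pair $\theta^n,\theta^{n+1}$ we can take $\chi=1_{\{|\log r|>n\}}$. Let $f=u^{n+1}(t-)$ with $0<t\le S_n$. Then $\|f\|_1\le n$, and $\||x|f\|\le Cn$ by (7.2). Sobolev's inequality gives
$$\int_{|f|>e^n}|f|^2\le e^{-n/d}\int|f|^{2+1/d}\le Cn^3e^{-n/d}.$$
Splitting at $|x|=e^{n/d}$ gives
$$\int_{|f|<e^{-n}}|f|^2\le Ce^{-n}+Cn^2e^{-2n/d}.$$
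Thus $\|\chi(|f|)f\|^2\le\eta_n:=Cn^3e^{-n/d}$.

By (6.1), the process $Y_t=\eta_n+\mathcal Y_\tau(u^n,u^{n+1})(t\wedge S_n)$ satisfies $dY\prec CY_-$. Apply Lemma 3 with $p=1$ and let $\tau\to0$:
$$\mathbb E\sup_{t\in J}\|(u^n-u^{n+1})(t\wedge S_n)\|\le C\eta_n^{1/2}.$$
The right side is summable, so $u^n$ converges almost surely, uniformly on $J$. Since $T$ and $M$ are arbitrary, the convergence is locally uniform on $[0,\infty)$. The limit solves (2.1).

**General data.** Choose $\mathcal F_0$-measurable data $u_0^n$ of the preceding kind with $\mathbb P(\|u_0^n-u_0\|>2^{-n})\le2^{-n}$. Let $v^n$ be the corresponding solutions of (2.1), and let $\Gamma_n=\{\|u_0^n-u_0^{n+1}\|\le2^{1-n}\}$. Part (b), applied to $1_{\Gamma_n}v^n$ and $1_{\Gamma_n}v^{n+1}$, gives
$$\mathbb E\Big[1_{\Gamma_n}\sup_J\|v^n-v^{n+1}\|\Big]\le C2^{-n}.$$
Almost surely, $\Gamma_n$ occurs for all large $n$. So $v^n$ converges almost surely, locally uniformly, to a solution with initial value $u_0$. This completes the proof of Theorem 1. ∎

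## 9. Energy conservation and sharpness

**Proof of Theorem 2(b).** By Theorem 1 without noise, $u\in C([0,T];W)$. Apply (3.4) to the two solutions $u(t,x+he_k)$ and $u(t,x)$, and divide by $h^2$.

The difference quotients converge to $\partial_ku$ in $L^2_{t,x}$, and by (3.3) their squared moduli dominate $h^{-2}|\operatorname{Im}B|$. Along a subsequence $h\to0$, almost everywhere on $\{u\ne0\}$,
$$h^{-2}\operatorname{Im}B\big(u(x+he_k),u(x)\big)\to\operatorname{Im}(\bar u\,\partial_ku)\operatorname{Re}\frac{\partial_ku}{u}=\frac{\mathbf m_k\,\partial_k\rho}{4\rho}.$$
On $\{u=0\}$ the left side is zero. Passing to the limit and summing over $k$ gives
$$\|\nabla u\|^2\Big|_0^t=\lambda\int_0^t\!\int\mathfrak q.$$

Next, insert $G_\varepsilon(\rho)=\rho\log\varepsilon+\rho\log(1+\rho/\varepsilon)-\rho\log\rho$ into (7.4). The first term cancels by conservation of mass. The integral of the second tends to $0$ as $\varepsilon\to\infty$, by Sobolev's inequality and dominated convergence. Hence
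$$\int\rho\log\rho\,\Big|_0^t=\int_0^t\!\int\mathfrak q.$$
The two identities prove the claim. ∎

**Sharpness.** Two examples show that the hypotheses of Theorem 1(b) cannot be weakened in general. Take $D=\mathbb T^d$, $b=\sigma=0$, $M=\infty$, and constant data $r>0$.

*Lipschitz dependence on $\log r$ is necessary.* Let $Z$ be a single point with $\kappa=2$, so that $N_t$ is a Poisson process, and let $\gamma=\gamma(r)$ be continuous. Then $u(t)=re^{iN_t\gamma(r)}$. Since $\mathbb P(N_T=1)>0$, estimate (b) forces $r\mapsto re^{i\gamma(r)}$ to be Lipschitz. This gives
$$\limsup_{r'\to r}\frac{|\gamma(r)-\gamma(r')|}{|r-r'|}\le\frac Cr,$$
so $\gamma$ is Lipschitz in $\log r$.

*Admissibility is necessary.* Let $Z=\mathbb R\setminus\{0\}$, $\kappa=|z|$ and $\gamma=z\log r$. Then $u(t)=re^{iL_t\log r}$, with $L_t=\int_0^t\!\int z\,\bar N$. Divide (b) by $|r-r'|^p$ and let $r'\to r$. Fatou's lemma gives $\mathbb E|1+iL_T|^p<\infty$. This is equivalent to $\int_{|z|>1}|z|^p\,d\nu<\infty$ [S, Theorem 25.3].
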